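# One extra codimension restores the Atiyah–Wall sequences for singular maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Csépai extended the two Atiyah–Wall exact sequences to cobordism groups of maps with prescribed stable local singularities. In his sequences, multiplication by 2 is replaced by $1+\iota$ for an involution $\iota$, and the splitting of the second sequence is lost. We prove that both classical properties return, in all dimensions and for all targets, once the codimension is raised by one. This is optimal: without raising the codimension, the second sequence is short exact for all targets only when no stable singularity is forbidden. We also treat multisingularities, where Csépai's sequences are false. There the classical sequences hold after raising the codimension by at most two.

## 1. Definitions and results

### 1.1 Classes of maps

A *class* of codimension $k\in\mathbb Z$ is a collection $\tau$ of smooth germs $(M,S)\to(P,y)$, with $S$ finite and nonempty and $\dim P-\dim M=k$. It is required to be closed under diffeomorphisms of source and target and under $f\mapsto f\times\mathrm{id}_{\mathbb R}$. A *$\tau$-map* is a map whose germ at every nonempty finite subset of every fibre lies in $\tau$. This covers the multisingularity conditions of Rimányi and Szűcs [RS].

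Let $\tau^+$ be the class of restrictions of $\tau$-germs to hypersurfaces containing $S$. It has codimension $k+1$. For each of the following classes, $\tau^+$ is the class with the same name:

- embeddings;
- immersions;
- immersions with at most $r$-fold points;
- maps of corank at most $r$;
- maps with contact types $A_0,\dots,A_r$ (Morin maps).

Call $\tau$ *local* if $k\ge1$, membership is decided branch by branch from the Taylor series, and the resulting sets $\tau_n$ of formal maps $(\mathbb R^n,0)\to(\mathbb R^{n+k},0)$ satisfy these conditions:

- $\tau_n$ is nonempty and open in the product topology;
- $\tau_n$ is invariant under contact equivalence $g\mapsto\Phi\cdot(g\circ h)$, where $\Phi$ is an invertible matrix of power series and $h$ is a coordinate change;
- $g\in\tau_n$ if and only if $g\times\mathrm{id}\in\tau_{n+1}$.

Every nonempty set of stable singularities closed under adjacency, as in [Sz, Cs], determines a local class with the same cobordism groups (Remark 2.2). A germ is *finite* if its components generate an ideal of finite codimension. Stable germs of positive codimension are finite, and every finite germ has a stable unfolding [Ma].

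### 1.2 Cobordism groups

For $f\colon M\to P$ put $\lambda_f=\det(f^*TP-TM)$. We consider four sets of cobordism classes of $\tau$-maps to $P$.

- $N_\tau(P)$: the source is closed.
- $\Omega_\tau(P)$: the source is closed, and $\lambda_f$ has a given nowhere zero section, an orientation.
- $W_\tau(P)$: the source is closed, and $2\lambda_f$ has a given nowhere zero section $a=(a_1,a_2)$, a *Wall structure*. Up to homotopy this is the same as an integral lift of $w_1(\lambda_f)$, namely $[a_1:a_2]\colon M\to\mathbb RP^1$.
- $D_\tau(P)$: the bundle $2\lambda_f$ has a given section, transverse to zero and with compact zero set. Only the germ along the zero set matters.

Cobordisms are objects of the same kind over $P\times[0,1]$ which are products near the ends. Addition is disjoint union for local classes. For general classes we add only over targets $P\times\mathbb R$, by placing one map above the other. In [Cs], the groups $N,\Omega,W,D$ are written $\mathrm{Cob}_\tau$ with superscripts $\mathrm O$, $\mathrm{SO}$, $\mathrm{int}$, $\mathrm O\oplus2\det\gamma$.

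There are forgetful maps $\chi\colon\Omega\to W$, given by $o\mapsto(o,0)$, and $\varphi'\colon W\to N$. Choosing a transverse section of $2\lambda_f$ defines $\chi'\colon N\to D$. Write $\bar x$ for $x$ with its section negated. The inclusion $P\times0\subset P\times\mathbb R$ gives the *stabilization*
$$\sigma\colon A_\tau(P)\to A_{\tau^+}(P\times\mathbb R),\qquad A=\Omega,W,N,D.$$

### 1.3 Previous results

For abstract manifolds, the work of Rohlin, Dold, Wall [Wa] and Atiyah [At] gives exact sequences
$$\cdots\to\Omega_n\xrightarrow{2}\Omega_n\to\mathfrak W_n\to\Omega_{n-1}\to\cdots,\qquad 0\to\mathfrak W_n\to\mathfrak N_n\to\mathfrak N_{n-2}\to0 ,$$
and the second is split. Together they give Rohlin's theorem $\ker(\Omega_n\to\mathfrak N_n)=2\Omega_n$.

Answering a question of Szűcs [Sz], Csépai [Cs, Theorems I and II] proved that the following sequences are exact for sets of stable singularities with $k\geq1$:
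$$\cdots\to W_\tau(P\times\mathbb R)\xrightarrow{\psi}\Omega_\tau(P)\xrightarrow{\varphi}\Omega_\tau(P)\xrightarrow{\chi}W_\tau(P),\tag{I}$$
$$\cdots\to D_\tau(P\times\mathbb R)\xrightarrow{\psi'}W_\tau(P)\xrightarrow{\varphi'}N_\tau(P)\xrightarrow{\chi'}D_\tau(P).\tag{II}$$
Here $\varphi=1+\iota$ with $\iota x=-\bar x$. He showed by examples that $\varphi\ne2$ and $\psi'\ne0$ can occur. He recovered the classical form when $k$ is large compared with the source dimension, where the groups are ordinary bordism groups.

Debray et al. [D+] later gave a general account of long exact sequences of this type for Thom spectra. That construction does not decide whether they split.

### 1.4 New results

**Theorem A.** *Let $\tau$ be any local class. Then* (I) *and* (II) *are exact. For every manifold $P$ there are natural homomorphisms*
$$\rho\colon N_\tau(P)\to W_{\tau^+}(P\times\mathbb R),\qquad s\colon D_\tau(P)\to N_{\tau^+}(P\times\mathbb R),$$
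*and the following hold.*

1. *$\sigma\varphi=2\sigma$ on $\Omega_\tau$, and $2\sigma=0$ on $W_\tau$, $N_\tau$ and $D_\tau$.*
2. *$\rho\varphi'=\sigma$, $\ \chi's=\sigma$ and $\varphi'\rho+s\chi'=\sigma$. In particular $\sigma\psi'=0$.*
3. *If $x\in\Omega_\tau(P)$ vanishes in $N_\tau(P)$, then $\sigma x\in\operatorname{im}\varphi$ and $\sigma^2x$ is divisible by $2$.*

Exactness follows readily from known results. The new content is (1)–(3). When $\tau$ is the class of all germs, $\sigma$ is an isomorphism, so Theorem A contains the classical theorems as well as Csépai's.

There is also a version in fixed codimension. If $\tau$ has corank at most $r$, composing with $P\times\mathbb R\to P$ turns $\tau^+$-maps into maps of corank at most $r+1$. So (1) and (2) remain true with $\sigma$ replaced by the passage to maps of corank at most $r+1$, with the same target.

**Theorem B (optimality).**

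1. *For a local class $\tau$, the map $\varphi'$ is injective for all targets if and only if $\tau$ contains every stable germ. Otherwise there is a closed manifold $Q$ such that $\psi'\neq0$ on $D_\tau(Q\times\mathbb R^m)$ for infinitely many $m$.*
2. *For immersions of any codimension $k\ge2$, we have $\varphi\ne2$ for some target.*
3. *In Theorem A(3), $\sigma x$ need not be divisible by $2$.*

For non-local classes, no exact sequences of the form (I) or (II) exist in general. Take embeddings of codimension one. The Pontryagin–Thom construction gives $W(\mathbb R^3)=\pi_3(\mathbb RP^2)=\mathbb Z$. But $\Omega(\mathbb R^3)=\Omega(\mathbb R^2)=N(\mathbb R^3)=0$, and $D(\mathbb R^4)=\pi_4(\mathbb RP^\infty/\mathbb RP^2)$ is finite.

Nevertheless, both classical sequences survive up to two stabilizations. Define $\partial\colon W_\tau(P)\to\Omega_{\tau^+}(P)$ by making $a_1$ transverse to zero and restricting $f$ to $V=\{a_1=0\}$. The restriction is oriented by $a_2$ together with the coorientation $d(a_1/a_2)$ of $V$.

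**Theorem C.** *Let $\tau$ be any class, of any codimension $k\in\mathbb Z$, and let $P$ be any manifold.*

1. *$\partial\chi=0$, $\ \chi'\varphi'=0$, $\ 2\sigma\partial=0$, and $2\sigma=0$ on $W_\tau,N_\tau,D_\tau$.*
2. *If $x\in\Omega_\tau(P)$ and $\chi x=0$, then $\sigma^2x$ is divisible by $2$.*
3. *If $y\in W_\tau(P)$ and $\partial y=0$, then $\sigma^2y\in\operatorname{im}\chi$.*
4. *If $z\in\Omega_\tau(P)$ and $2\sigma z=0$, then $\sigma^2z\in\partial\,W_{\tau^+}(P\times\mathbb R^2)$.*
5. *There is $\rho_2\colon N_\tau(P)\to W_{\tau^{++}}(P\times\mathbb R^2)$ with $\rho_2\varphi'=\sigma^2$.*
6. *If $x\in N_\tau(P)$ and $\chi'x=0$, then $\sigma x\in\operatorname{im}\varphi'$.*
7. *There is $s_2\colon D_\tau(P)\to N_{\tau^{++}}(P\times\mathbb R^2)$ with $\chi's_2=\sigma^2$.*

We do not claim that the exponent 2 in Theorem C is optimal.

The maps $\rho$ and $\rho_2$ adapt the classical projection $\mathfrak N_*\to\mathfrak W_*$ [St, Ch. VIII]. The map $s_2$ adapts Atiyah's projective plane bundle [At, Theorem 4.4]. The cutting and gluing in Section 5 follows the classical geometric proofs. What we add to these constructions is a bound on their cost in codimension that is independent of the dimension and of $\tau$. Theorem B uses Morava K-theory.

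## 2. Thom spectra

In Sections 2–4, $\tau$ is local.

The class $\tau^+$ is then local too. Indeed, $\tau_n^+$ is the image of $\tau_{n+1}$ under restriction to a hyperplane $t=0$. So it is open, contact invariant and closed under $G\mapsto G\times\mathrm{id}$.

Conversely, suppose $g=(g_1,g_2)\in\tau$ satisfies $g(x,u,0)=(G(x),u)$. Solve $g_2=0$ for $u=u(x,t)$, and note that $u(x,0)=0$. Then $g$ is contact equivalent to the product of $g_1(x,u(x,t),t)$ with the identity. Hence $g_1(x,u(x,t),t)$ lies in $\tau$. It restricts to $G$, so $G\in\tau^+$.

Note also that $(g,0)\in\tau^+$ whenever $g\in\tau$.

Let $B(n)$ be the space of pairs $(V,g)$, where $V\subset\mathbb R^\infty$ is an $(n+k)$-plane and $g\colon(\mathbb R^n,0)\to(V,0)$ is a formal map in $\tau$. The *Kazarian space* $B$ is the colimit under $(V,g)\mapsto(V\oplus\mathbb R,g\times\mathrm{id})$. It carries the virtual bundle $\nu=V-\mathbb R^n$ and the line bundle $L=\det\nu$.

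Write $C^\xi$ for the Thom spectrum of a virtual bundle $\xi$ over $C$, and $S(\cdot)$ for a sphere bundle. Put
$$X^\Omega=S(L)^\nu,\qquad X^W=S(2L)^\nu,\qquad X^N=B^\nu,\qquad X^D=B^{\nu+2L}.$$
The corresponding objects for $\tau^+$ are written $B^+,\nu^+,L^+,X^{A,+}$. Let $P^\bullet$ denote the one-point compactification of $P$.

**Proposition 2.1.** *$A_\tau(P)\cong[\Sigma^\infty P^\bullet,X^A]$ for $A=\Omega,W,N,D$.*

Versions of this are due to Szűcs, Ando, Sadykov and Csépai [Sz, An2, Sa, Cs]. To cover all four structures we recall its deduction from Ando's relative h-principle [An1, An2], which says the following. For $n<p$, take a nonempty open contact-invariant set of jets $\mathbb R^n\to\mathbb R^p$. Then every section of the associated jet bundle that is holonomic near a closed set is homotopic, relative to that set, to a holonomic section.

*Proof.* The fibre of $B\to BO$ is $\operatorname{colim}\tau_n$. By the Pontryagin–Thom construction, the right side is therefore the cobordism group of the objects of §1.2 with one change. The condition that $f$ be a $\tau$-map is replaced by a continuous family of formal $\tau$-germs
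$$T_xM\oplus\mathbb R^j\to T_{f(x)}P\oplus\mathbb R^j,\qquad j\gg0.$$
For $D$, take $M$ to be the open disc bundle of $2L$ over the Pontryagin–Thom manifold, with its tautological section.

The map $\tau_n\to\tau_{n+1}$ is $(n+k-1)$-connected. To see this, remove from $\tau_{n+1}$ the subset $\partial_{n+1}g(0)=0$, which has codimension $n+k+1$. The rest fibres over $\mathbb R^{n+k+1}\setminus0$.

In the fibre over the last basis vector, use the last component of $g$ as the last source coordinate. This identifies the fibre with the product of a contractible space and a space of unfoldings $(g'(x,t),t)$. Such an unfolding is contact equivalent to $g'(x,0)\times\mathrm{id}$. Hence $(g'(x,ct),t)$, for $0\le c\le1$, deforms that space onto $\tau_n$. This proves the connectivity claim.

Since $k\ge1$, obstruction theory lets us take $j=0$, both on $M$ and on cobordisms relative to their ends. By compactness, each such family lies in an open contact-invariant subset of $\tau$ defined by jets of finite order. The h-principle now gives surjectivity and injectivity. ∎

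**Remark 2.2.** Let $\tau^{\rm st}$ be a set of stable singularities closed under adjacency. Let $\tau$ consist of the germs that are contact equivalent, up to products with identity maps, to its members. By versality of stable unfoldings, $\tau$ is open.

The Kazarian space of [Cs] is the subspace of stable germs in $B$, by Mather's classification of stable germs by contact type [Ma]. Its inclusion in $B$ is a weak equivalence. Indeed, given a compact family $(V,g)$, let a trivial bundle with coordinate $p$ surject onto the bundle of polynomial maps $(\mathbb R^n,0)\to(V,0)$ of some large bounded degree. Consider
$$(x,p)\mapsto(g(x)+c\,p(x),\,p),\qquad 0\le c\le1.$$
This germ is stable for $c>0$, and it is stable for all $c$ wherever $g$ is stable. So the relative homotopy groups vanish in the colimit. By [Cs, §§3 and 6], Csépai's four groups are therefore ours.

**Exactness of (I) and (II).** Let $T$ be the deck transformation of $S(L)$. It induces $x\mapsto\bar x$. The map $(\ell,\theta)\mapsto(\ell\cos\theta,\ell\sin\theta)$, for $0\le\theta\le\pi$, identifies $S(2L)$ with the mapping torus of $T$. This description and the disc–sphere pair of $2L$ give cofibre sequences
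$$X^\Omega\xrightarrow{1-T}X^\Omega\xrightarrow{\chi}X^W,\qquad X^W\xrightarrow{\varphi'}X^N\xrightarrow{\chi'}X^D. \tag{2.1}$$
As in [Cs], these give (I) and (II).

The stabilization $\sigma\colon\Sigma X^A\to X^{A,+}$ is induced by $(V,g)\mapsto(V\oplus\mathbb R,(g,0))$. It gives maps of the cofibre sequences (2.1).

## 3. Proof of Theorem A

We prove (1) and (2) as identities between maps of spectra.

**Part (1).** The automorphism $\mathrm{id}\oplus(-1)$ of $V\oplus\mathbb R$ fixes the germ $(g,0)$. It reflects the suspension coordinate and acts by $-1$ on $L^+$. Hence $-\sigma\simeq\sigma T$, where $T$ now denotes the self-map of $X^A$ induced by $-1$ on $L$.

On $X^\Omega$ this gives $\sigma(1-T)=2\sigma$. On $X^N$ the map $T$ is the identity. On $X^W$ and $X^D$ it is homotopic to the identity, by rotating $2L$. So $2\sigma=0$ in these three cases.

**Construction of $\rho$.** Let $\mu$ be the hyperplane line bundle over $\mathbb RP^1$, with coordinate sections $u=(u_1,u_2)$. We use metrics to identify real line bundles with their duals. Put $E=L\otimes\mu$ over $B\times\mathbb RP^1$.

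The family $(V\oplus E,(g,0))$ defines a map $B\times\mathbb RP^1\to B^+$. It pulls $\nu^+$ back to $\nu+E$, and $L^+$ back to $L\otimes E=\mu$. The nowhere zero section $u$ of $2\mu$ therefore lifts it to a map
$$e\colon B\times\mathbb RP^1\to S(2L^+).$$

Frame $\mathbb RP^1$ by its rotation vector field $\partial_\theta$. Let $t\colon\Sigma^\infty S^1\to\Sigma^\infty\mathbb RP^1_+$ be its Pontryagin–Thom class. Define
$$\rho\colon\ \Sigma B^\nu\xrightarrow{1\wedge t}(B\times\mathbb RP^1)^\nu\xrightarrow{z}(B\times\mathbb RP^1)^{\nu+E}\xrightarrow{e}X^{W,+},$$
where $z$ is induced by the zero section of $E$.

**Proof that $\rho\varphi'=\sigma$.** Pull this construction back to $B'=S(2L)$. There $2L$ has a tautological unit section $a=(a_1,a_2)$. Consider the section
$$b=a_1u_2-a_2u_1$$
of $E$ over $B'\times\mathbb RP^1$. Its zero set $\Gamma$ is the graph of $[a_1:a_2]\colon B'\to\mathbb RP^1$.

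Near a point of $\Gamma$, choose unit trivializations of $L$ and $\mu$ in which $a=(\cos\alpha,\sin\alpha)$, $u=(\cos\theta,\sin\theta)$ and $\Gamma=\{\theta=\alpha\}$. Then $b=\sin(\theta-\alpha)$. So $b$ is fibrewise transverse to zero, and $db(\partial_\theta)$ trivializes $E|_\Gamma$. Under the resulting isomorphism $\mu\cong L$ we have $u=a$ on $\Gamma$. Thus $e|_\Gamma$, with this trivialization, is the map
$$(V,g,a)\mapsto(V\oplus\mathbb R,(g,0),a),$$
which induces $\sigma$.

In the definition of $z$, replace the zero section by $cb$ and let $c$ become large. This shows that $z$ is homotopic to the collapse onto a tubular neighbourhood of $\Gamma$, followed by the inclusion of $\Gamma^{\nu+E}$. The normal bundle of $\Gamma$ is identified with $E$ by $db$.

The composite of this collapse with $1\wedge t$ is the identification $\Sigma(B')^\nu=\Gamma^{\nu+E}$ given by $db(\partial_\theta)$. Indeed, embed $\mathbb RP^1$ in some $\mathbb R^j$. Over each point of $B'$ the composite collapses $S^j$ onto a small ball centred at the corresponding point of $\Gamma$. Translating and enlarging the ball gives a fibrewise homotopy to the identity. Hence $\rho\varphi'=\sigma$.

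**Construction of $s$.** We work in the stable $\infty$-category of arrows of spectra, whose morphisms are squares with a specified commuting homotopy. The pairs $(\sigma,\sigma)$ and $(\rho\varphi',\varphi'\rho)$ are morphisms
$$(\Sigma X^W\to\Sigma X^N)\longrightarrow(X^{W,+}\to X^{N,+}).$$
The second factors through the identity arrow of $X^{W,+}$, so it induces zero on cofibres. Their difference therefore induces $\sigma$ on cofibres.

The first component of the difference is null. So the difference factors through the arrow $(0\to X^{N,+})$. A morphism to that arrow is a map from the cofibre, $s\colon\Sigma X^D\to X^{N,+}$. On second components we obtain $s\chi'=\sigma-\varphi'\rho$, and on cofibres we obtain $\chi's=\sigma$. Finally, $\sigma\psi'=\rho\varphi'\psi'=0$. This proves (2).

**Part (3).** If $\varphi'\chi x=0$, then $\chi\sigma x=\sigma\chi x=\rho\varphi'\chi x=0$. Sequence (I) for $\tau^+$ gives $\sigma x=\varphi y$ for some $y$. By (1), $\sigma^2x=2\sigma y$. ∎

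## 4. Proof of Theorem B

Let $K(n)$ be Morava K-theory at the prime 2, with $K(0)=H\mathbb Q$. Let $\mathbb S/2$ be the mod 2 Moore spectrum. We use the following facts.

- For $n\ge1$, $K(n)$ is complex oriented, has a Künneth isomorphism, and has coefficients of characteristic 2 in even degrees. Moreover $K(n)^*(\mathbb RP^\infty)=K(n)^*[c]/(c^{2^n})$, where $c$ is the Euler class of the complexified tautological bundle.
- Call a spectrum *harmonic* if its 2-localization is local with respect to $\bigvee_{0\le n<\infty}K(n)$. This property is preserved by shifts and cofibres. Every suspension spectrum is harmonic (Hopkins–Ravenel [HR]).
- For each $n\ge1$ there are a finite spectrum $F_0$ with $K(n)_*F_0\ne0$ and a $K(n)_*$-isomorphism $v\colon\Sigma^dF_0\to F_0$ with $d>0$ (Hopkins–Smith [HS]).

**Lemma 4.1.** *If $\tau$ omits a finite germ, then the coranks of the germs in $\tau$ are bounded.*

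*Proof.* Let $\eta\colon(\mathbb R^r,0)\to(\mathbb R^{r+k},0)$ be the omitted germ. Choose $d\ge1$ with $\mathfrak m^{d+1}\subset(\eta_1,\dots,\eta_{r+k})$, where $\mathfrak m$ is the maximal ideal. Let $n_0$ be the number of monomials $x^\alpha$ in $r$ variables with $1\le|\alpha|\le d$.

Suppose $\tau$ contains a germ of corank $n\ge n_0$. Splitting off its regular part gives $g\in\tau_n$ with zero linear part. Let $h\colon\mathbb R^r\to\mathbb R^n$ list the above monomials, followed by zeros. It is an immersion. Since $g$ has no linear part,
$$g(th(x))\equiv t^2\sum_\alpha c_\alpha(t)x^\alpha\pmod{\mathfrak m^{d+1}},$$
where the vectors $c_\alpha(t)$ are polynomial in $t$.

Let $\Lambda_t$ be the linear map sending the basis vector indexed by $\alpha$ to $-tc_\alpha(t)$, and the other basis vectors to zero. Fix $t\ne0$ so small that $G=g+\Lambda_t$ lies in $\tau_n$. Then $G(th(x))\equiv0$ modulo $\mathfrak m^{d+1}$.

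Choose source coordinates $(x,y)$ in which $th(x)=(x,0)$. All components of $G$ now lie in the ideal generated by $\eta(x)$ and $y$. So $G=\Phi\cdot(\eta(x),y)$ for a square matrix $\Phi$ of power series.

For small $\epsilon>0$, the germ $(\Phi+\epsilon I)\cdot(\eta(x),y)$ lies in $\tau_n$ and $\Phi(0)+\epsilon I$ is invertible. Thus $\eta\times\mathrm{id}\in\tau$, and so $\eta\in\tau$. This is a contradiction. ∎

**Lemma 4.2.** *If the coranks in $\tau$ are bounded, then $K(n)_*X^N\ne0$ for some $n\ge1$.*

*Proof.* We first show that $C^{\xi-\alpha}$ is harmonic for any actual vector bundles $\xi,\alpha$ over a space $C$. Use the cofibre sequence
$$S(\alpha)^{\xi-\alpha}\to C^{\xi-\alpha}\to C^\xi.$$
The last term is a suspension spectrum. Over $S(\alpha)$, the bundle $\alpha$ splits off a trivial line. The claim follows by induction on the rank of $\alpha$.

Let $X_i$ be the spectrum $X^N$ for the class of all germs of corank at most $i$. Its Kazarian space deformation retracts onto the subspace of linear germs. The linear germs of corank exactly $i$ form a closed stratum $C_i$. If $\alpha$ and $\beta$ are its kernel and cokernel bundles, its normal bundle is $\operatorname{Hom}(\alpha,\beta)$, and $\nu=\beta-\alpha$ on it. Hence
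$$X_i/X_{i-1}\simeq C_i^{\operatorname{Hom}(\alpha,\beta)+\beta-\alpha},\qquad X_{-1}=*.$$
So every $X_i$ is harmonic.

For large $i$ there is an inclusion of classes, which gives a map $X^N\wedge\mathbb S/2\to X_i\wedge\mathbb S/2$. It is nonzero on $H_k(-;\mathbb F_2)$ by the Thom isomorphism. Its target is 2-local and harmonic. So its source is not acyclic for all $K(n)$. The source is rationally acyclic, and the lemma follows. ∎

The next lemma converts a nonzero map of spectra into a nonzero map on cobordism groups of actual manifolds. It uses the idea behind the Bousfield–Kuhn functor.

Note first that every finite pointed complex $F$ is a stable retract of $Q_+$ for a closed manifold $Q$. One takes the double of a regular neighbourhood of $F$ in a Euclidean space.

**Lemma 4.3.** *Let $f\colon Y\to Z$ be a map of spectra that is nonzero on $K(n)_*$ for some $n\ge1$. Then there is a closed manifold $Q$ such that $f_*\colon[\Sigma^mQ_+,Y]\to[\Sigma^mQ_+,Z]$ is nonzero for infinitely many $m\geq0$.*

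*Proof.* Choose a finite spectrum $F_1$ and $x\colon F_1\to Y$ such that $fx$ is nonzero on $K(n)_*$. By the Künneth isomorphism, $(fx)\wedge v^j\ne0$ for all $j$. By Spanier–Whitehead duality, $x\wedge v^j$ corresponds to a map
$$x_j\colon\Sigma^{jd}F_1\wedge F_0\wedge F_0^\vee\to Y\qquad\text{with } fx_j\ne0.$$
For some $j_0$, the source of $x_{j_0}$ is the suspension spectrum of a finite complex $F$. Choose $Q$ for this $F$ as above, and take $m=(j-j_0)d$. ∎

**Proof of B(1).** Suppose $\tau$ omits a stable germ. By Lemmas 4.1 and 4.2, $K(n)_*X^N\ne0$ for some $n\ge1$.

The bundle $2L=L\otimes\mathbb C$ is complex. So there is a Thom isomorphism $K(n)_*X^D\cong K(n)_{*-2}X^N$, under which $\chi'_*$ is the cap product with the Euler class of $L\otimes\mathbb C$. This class is pulled back from $\mathbb RP^\infty$, so it is nilpotent.

A nilpotent endomorphism of a nonzero group is not surjective. Hence $\psi'\colon X^D\to\Sigma X^W$ is nonzero on $K(n)_*$. Since $(Q\times\mathbb R^m)^\bullet=\Sigma^mQ_+$, Lemma 4.3 gives the required $Q$. By exactness, $\varphi'$ is not always injective.

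Conversely, suppose $\tau$ contains every stable germ. Then it contains every finite germ. The non-finite germs have infinite codimension [To], so each $\tau_n$ is weakly contractible. The spectra $X^A$ are therefore those of the class of all germs. For that class $\sigma$ is an equivalence, and Theorem A(2) shows that $\varphi'$ is injective.

**Proof of B(2).** Here $X^\Omega=\Sigma^\infty MSO(k)$ and $X^N=\Sigma^\infty MO(k)$. Write $U$ for either mod 2 Thom class. Since $k\ge2$, there is a finite subcomplex $x\colon F\subset MSO(k)$ on which $Sq^kU=w_kU$ is nonzero. We may assume it has no cells below dimension $k$ other than the base point.

Suppose $\varphi=2$ for all targets. Then $2x=\varphi x$, so $2\varphi'\chi x=0$. Thus $\varphi'\chi x$ extends to a stable map $F\wedge\mathbb S/2\to MO(k)$, which pulls $U$ back to $U\otimes1$. But $Sq^{k+1}U=0$, whereas
$$Sq^{k+1}(U\otimes1)=Sq^kU\otimes Sq^1 1\ne0.$$
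This is a contradiction.

**Proof of B(3).** Take immersions with $k=1$. Then $\varphi'\chi$ and $\sigma$ are the stable bottom-cell inclusions $S^1\to\mathbb RP^\infty$ and $S^2\to\mathbb CP^\infty$. Let $Y$ be the fibre of the first.

The groups $K(1)_*\mathbb RP^\infty$ lie in even degrees, so $Y\to S^1$ is surjective on $K(1)_*$. Both maps in $S^2\to\mathbb CP^\infty\to\mathbb CP^\infty\wedge\mathbb S/2$ are injective on $K(1)_*$. Apply Lemma 4.3 to the composite
$$Y\to S^1\to\Sigma^{-1}\mathbb CP^\infty\wedge\mathbb S/2.$$
It gives a class $x\in\ker(\varphi'\chi)$ such that $\sigma x$ is not divisible by 2. ∎

## 5. Proof of Theorem C

Now $\tau$ is arbitrary. The proof uses neither classifying spaces nor an h-principle.

### 5.1 Elementary constructions

Let $f\colon M\to P$ be a $\tau$-map and let $H\subset M\times\mathbb R^i$ be a submanifold of codimension one or two. Then $(f\times\mathrm{id})|_H$ is a $\tau^+$-map or a $\tau^{++}$-map, respectively. Its line bundle is $\lambda_f$ tensored with the determinant of the normal bundle of $H$. In particular, a cooriented hypersurface inherits the structure of $f$. Embedded cobordisms and isotopies of $H$ give cobordisms in the same class.

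**(a) Inverses.** We have $\sigma x+\sigma\bar x=0$. For a null-cobordism, take the product of $M$ with an arc in $\mathbb R\times[0,1)$ having both ends on $\mathbb R\times0$.

**(b) Separation.** For disjoint closed cooriented hypersurfaces $V_1,V_2\subset M$,
$$\sigma[f|_{V_1\sqcup V_2}]=\sigma[f|_{V_1}]+\sigma[f|_{V_2}].$$
To see this, move $V_2\times0$ to $V_2\times1$ in $M\times\mathbb R$. The structure is needed only near the $V_i$.

**(c) Regions.** Let $Z\subset M$ be a compact region with $\partial Z=Z_0\sqcup Z_1$, on which $f$ has an orientation or a Wall structure. Coorient $Z_0$ inwards and $Z_1$ outwards. Then $f|_{Z_0}$ and $f|_{Z_1}$ are $\tau^+$-cobordant with that structure. The cobordism is the hypersurface
$$Z_0\times[0,\tfrac12]\ \cup\ Z\times\{\tfrac12\}\ \cup\ Z_1\times[\tfrac12,1]\ \subset M\times[0,1],$$
with corners rounded.

**(d) Attaching.** Let $O\subset M$ be open. Let $G\colon Y\to P\times[0,1)$ be a $\tau$-map whose part over $P\times[0,\epsilon)$ is exactly $f|_O\times\mathrm{id}$. Glue $M\times(-2,\epsilon)$ to the interior of $Y$ along $O\times(0,\epsilon)$.

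The result maps to $P\times\mathbb R$. All points of height less than $\epsilon$ lie in the first piece, and all points of height at least $\epsilon$ lie in the second. So any two points of the same height lie in a common piece. It follows that the result is a Hausdorff manifold and the map is a $\tau$-map.

**(e) Cutting.** Let $Z\subset M$ be a compact region with a Wall structure $a$, equal to $(o,0)$ near $\partial Z$. Make $a_1$ transverse to zero. Orient the restriction to $V=\{a_1=0\}$ as in the definition of $\partial$, and coorient $\partial Z$ outwards. Then
$$\sigma[f|_{\partial Z}]=2\sigma[f|_V]\quad\text{in }\Omega_{\tau^{++}}(P\times\mathbb R).\tag{5.1}$$

To prove this, put $t=a_1/a_2$ near $V$ and remove $\{|t|<\epsilon\}$ from $Z$. The remaining region is oriented by $a_1$. Its new boundary pieces $V_\pm=\{t=\pm\epsilon\}$, cooriented inwards, have orientations $(\pm\epsilon a_2)\otimes(\pm\partial_t)$. So both are isotopic to $V$ with its orientation. Now apply (c) and then (b).

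### 5.2 The seven statements

**(1)** The identities $\partial\chi=0$ and $\chi'\varphi'=0$ hold because the relevant zero sets are empty. Formula (5.1) with $Z=M$ closed gives $2\sigma\partial=0$. On $W$ and $D$, rotation of $2\lambda_f$ gives $\bar x=x$, and on $N$ this is trivially true. So (a) gives $2\sigma=0$.

**(2)** Take a Wall cobordism from the empty map to $\chi x$. Extend it by a collar and regard it as a map to $P\times\mathbb R$. Its outward cooriented boundary represents $\sigma x$. By (5.1), $\sigma^2x$ is divisible by 2.

**(3)** Let $y=[f,a]$. Let $G\colon Y\to P\times[0,1)$ be an oriented $\tau^+$-null-cobordism of $f|_V$. Use $t=a_1/a_2$ as a normal coordinate near $V$, and let $u$ be the last coordinate of $M\times\mathbb R$.

Rotate $M\times0$ near $V$ through a right angle in the $(t,u)$-plane, by an isotopy supported near $V$. This gives a hypersurface $M'$ containing $O=V\times(-\delta,\delta)$, with the interval in the $u$-direction. The $\tau^+$-map $f'\colon M'\to P\times\mathbb R$ represents $\sigma y$. Its Wall structure on $O$ can be taken to be $(uo,o)$, where $o$ is the orientation of $G$ up to an overall sign.

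Use (d), for the class $\tau^+$, to attach $G\times\mathrm{id}_{(-\delta,\delta)}$ to $f'$. The formula $(uo,o)$ extends the Wall structure over the attached part. Apply (c) to the region
$$Z=M'\times[-1,0]\ \cup\ Y\times[-\delta/2,\delta/2],$$
with corners rounded.

The lower boundary of $Z$ represents $\sigma^2y$. The zero set of $a_1$ in $Z$ is $V\times[-1,0]\cup Y\times0$, which misses the upper boundary. There the Wall structure is therefore homotopic to $(a_1,0)$. Thus $\sigma^2y\in\operatorname{im}\chi$.

**(4)** By (a), $\sigma\bar z=2\sigma z+\sigma\bar z=\sigma z$. Choose an oriented $\tau^+$-cobordism from $\sigma z$ to $\sigma\bar z$ over $P\times\mathbb R\times[0,1]$. Call its orientation $o$ and the last coordinate $v$.

Glue its two ends, and embed $\mathbb R\times(\mathbb R/\mathbb Z)$ in $\mathbb R^2$ as an open annulus. This gives a $\tau^+$-map of a closed manifold to $P\times\mathbb R^2$. The section $o$ changes sign at the seam, so $(o\sin\pi v,\ o\cos\pi v)$ is a Wall structure. Its first component vanishes exactly on the seam. Hence $\partial$ of this class is $\sigma^2z$ or $\sigma^2\bar z$, and these are equal.

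**(5)** Embed $\mathbb RP^1$ in $\mathbb R^2$ as the unit circle, and let $\mu$ and $(u_1,u_2)$ be as in Section 3. Given $f\colon M\to P$, let $H\subset M\times\mathbb RP^1$ be the zero set of a transverse section of $\lambda_f\otimes\mu$.

The normal bundle of $H$ in $M\times\mathbb R^2$ is $\mathbb R\oplus(\lambda_f\otimes\mu)$. So $H\to P\times\mathbb R^2$ is a $\tau^{++}$-map with line bundle $\mu$, and $(u_1,u_2)$ is a Wall structure on it. The same construction applies to cobordisms and to homotopies of sections. It therefore defines $\rho_2$.

If $f$ has a Wall structure $a$, use the section $a_1u_2-a_2u_1$. Then $H$ is the graph of $[a_1:a_2]$. Shrinking the circle radially gives an isotopy from $H$ to $M\times0$. The transported Wall structure $a'$ satisfies $[a_1':a_2']=[a_1:a_2]$. So $a'$ is a nowhere zero real multiple of $a$, and hence homotopic to $a$. Thus $\rho_2\varphi'=\sigma^2$.

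**(6)** Let $x=[f]$, and let $a$ be a transverse section of $2\lambda_f$ with zero set $U$. Take a null-cobordism $(G\colon Y\to P\times[0,1),\,b)$ of the germ of $(f,a)$ along $U$. Its zero set $U'$ is compact, with $\partial U'=U$.

After shrinking $Y$ around $U'$, we can attach it to $f$ by (d). The sections $a$ and $b$ glue. Let $Z$ be the union of $M\times[-1,0]$ and a closed tubular neighbourhood of $U'$, with corners rounded. The glued section has no zeros on the upper boundary of $Z$, so that boundary is a Wall map. Construction (c), applied without any structure, shows that it represents $\sigma x$ in $N_{\tau^+}(P\times\mathbb R)$.

**(7)** Let $(f,a)$ represent a class in $D_\tau(P)$, with zero set $U$, and put $\lambda=\lambda_f|_U$. Identify a neighbourhood of $U$ with a disc bundle in $2\lambda=\lambda\otimes\mathbb C$, so that $a$ is the tautological section.

Let $R$ be the real projectivization of $\lambda\oplus\mathbb C$, an $\mathbb RP^2$-bundle over $U$. For small $\epsilon>0$, map it fibrewise to $(\lambda\otimes\mathbb C)\times\mathbb C$ by
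$$[x:y]\mapsto\epsilon\,(xy,\ y^2),\qquad |x|^2+|y|^2=1.$$
This is an embedding. Where $y\ne0$, the pair $\pm(x,y)$ is recovered smoothly from $(xy,y^2)$. Each fibre has just one point with $y=0$, and $xy$ is a local coordinate there.

We obtain a $\tau^{++}$-map $R\to P\times\mathbb R^2$. The construction also applies to cobordisms, so it defines $s_2$.

Let $\gamma$ be the hyperplane line bundle on $R$. The vertical tangent bundle of $R$ has determinant $\gamma\otimes\lambda$. So does the normal bundle of $R$ in $M\times\mathbb R^2$, because $2\lambda\oplus\mathbb R^2$ is oriented. The line bundle of the new map is therefore $\gamma$.

The coordinate $y$ is a transverse section of $2\gamma$ with zero set $U$, so we may use it to compute $\chi'$. Near $U$, the manifold $R$ is a graph over a neighbourhood of $U$ in $M$. Flatten this graph onto $M\times0$. The section $y$ becomes a nowhere zero real multiple of $a$. This is homotopic to $a$ through transverse sections with the same zero set, by scaling and rotating. Hence $\chi's_2=\sigma^2$. ∎
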